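\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of Kumar's Theorem on the\\
Cachazo-Douglas-Seiberg-Witten Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\fg$ of rank $\ell$ and dual Coxeter
number $h$. Scale its invariant form $\ip{\;,\;}$ so that long roots have
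squared length $2$, and choose dual bases $\{e_i\}$, $\{f_i\}$. We work in
the exterior algebra $R:=\wedge(\fg\oplus\fg)$, with the diagonal action of
$\fg$ and the bigrading $R^{j,k}=\wedge^j\fg\otimes\wedge^k\fg$. For
$x\in\fg$, put $\partial x:=\sum_i[x,e_i]\wedge f_i$ and
\[
c_1(x):=\partial x\otimes1,\qquad c_2(x):=1\otimes\partial x,\qquad
c_3(x):=\sum_i[x,e_i]\otimes f_i .
\]
Writing $C_i:=c_i(\fg)$, we form the quotient algebras
\[
B:=R/\ip{C_1\oplus C_2},\qquad A:=R/\ip{C_1\oplus C_2\oplus C_3}.
\]
The invariants of bidegree $(1,1)$ are the multiples of
$S:=\sum_ie_i\otimes f_i$. The following statement arose in supersymmetric
gauge theory.

\begin{conjecture}[{[CDSW]}]\label{cdsw}
{\rm(i)} $S$ generates the algebra $A^\fg$.

{\rm(ii)} $S^h=0$ in $A$.

{\rm(iii)} $S^{h-1}\neq0$ in $A$.
\end{conjecture}

The classical types were settled in [CDSW] and [W], type $G_2$ by
Etingof-Kac [EK], and the remaining exceptional types by Cederwall-Ferretti
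[CF]. Kumar [K1] proved (i) for all types at once. His main theorem says
that $B^\fg$ is the cohomology algebra of a certain projective subvariety
$\cy_2$ of the infinite Grassmannian. His proof passes through Garland's
computation of the cohomology of $\fg\otimes t\bc[t]$, Kostant's description
of its diagonal part, the Belkale-Kumar product, and a Kac-Moody extension
of the theorem of [BK] that identifies this product in Lie algebra
cohomology. To reach (i), he also uses the cohomology of the loop algebra
and explicit transgression formulas.

We give a proof of Kumar's theorem (Theorem \ref{main}) and of (i)
(Theorem \ref{parti}) that uses none of these tools. The idea is that both
algebras are associated graded algebras of one ring, the ring of functions
on the finite set of abelian ideals of a Borel subalgebra. The order of
invariant operators on $\wedge\fg$ filters this ring, and gives $B^\fg$.
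Localization at the fixed points of $\cy_2$ filters it again, and gives
$H^*(\cy_2)$. The second filtration is generated by the eigenvalues of the
Casimir elements, a Casimir element of degree $d$ being placed in degree
$d-1$. The Jacobi identity shows that these eigenvalues lie in degree $d-1$
for the first filtration too. Hence one filtration is contained in the
other, and a dimension count makes them equal.

Apart from the Harish-Chandra isomorphism and basic equivariant cohomology,
the proof quotes three classical facts, stated in (2.1). They concern
modules and alcoves, and say nothing about the product in either algebra.
Section 3, which the main proof does not need, shows that the same
description yields (ii). We know of no earlier proof of (ii) that is
uniform in the type. We do not address (iii).

Several ideas are borrowed. Elements of $B^\fg$ are viewed as operators on
$\wedge\fg$ in [EK]. Identity (\ref{vanish}) below is due to Etingof [E,
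proof of Proposition 2.2]. The description of cohomology by filtered
functions on a fixed point set goes back to Carrell-Lieberman [CL], and the
divided characteristic classes in Lemma \ref{top} are those of
Bezrukavnikov-Finkelberg [BF, Theorem 1]. For compact symmetric spaces, a
similar use of Clifford algebras and evaluation at Weyl translates of $\rho$
appears in [CNP].

\section{A filtered model for $B^\fg$ and $H^*(\cy_2)$}

\subsection{Notation and Preliminaries}
\stepcounter{theorem}

Choose a Cartan and a Borel subalgebra $\fh\subset\fb$, and identify $\fh^*$
with $\fh$ by the form. As usual, $W$ is the Weyl group, $Q^\vee$ the coroot
lattice, $\theta$ the highest root and $\rho$ the half sum of the positive
roots. The affine Weyl group $\Aff(W)=W\ltimes Q^\vee$ acts on $\fh$. Its
fundamental alcove $C\subset\fh_{\mathbb R}$ contains the point
$x_0:=\rho/h$ in its interior. Put
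\begin{align*}
\Aff'(W)&:=\{w\in\Aff(W):w^{-1}C\text{ is dominant}\},\\
\Aff_2'(W)&:=\{w\in\Aff(W):w^{-1}C\subset2C\}.
\end{align*}
The first set consists of the shortest representatives of $\Aff(W)/W$, so
$w\mapsto w(0)$ maps it bijectively onto $Q^\vee$.

Let $G$ be the simply-connected group with Lie algebra $\fg$, let $T$ be the
maximal torus with Lie algebra $\fh$, and let $\cb\subset G(\bc[[t]])$ be
the Iwahori subgroup attached to $\fb$. The infinite Grassmannian
$\cy:=G(\bc((t)))/G(\bc[[t]])$ is paved by the cells
$\cb y_w\simeq\bc^{\ell(w)}$, $w\in\Aff'(W)$, where $y_w$ is the coset of
$t^{-w(0)}$. Kumar's variety is
\[
\cy_2:=\bigcup_{w\in\Aff_2'(W)}\cb y_w .
\]
It is closed, because $\Aff_2'(W)$ is a lower set of $\Aff'(W)$ in the
Bruhat order. Indeed, if a hyperplane $\alpha=n$ separates a point $x$ from
$C$, the mirror image of $x$ lies on the segment $[x,s_\alpha x]$. So such
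reflections keep $x$ in the convex set
$\{x:|\alpha(x)|\le2\text{ for all roots }\alpha\}$, whose dominant part is
$2C$.

Let $\Xi$ be the set of abelian ideals of $\fb$. For $I\in\Xi$, let
$\lambda_I$ be the sum of the roots of $I$, and let
$V_I\subset\wedge^{\dim I}\fg$ be the irreducible module with highest weight
line $\wedge^{\dim I}I$. Put $M:=\sum_IV_I$, and let $N\subset\wedge\fg$ be
the ideal generated by $\partial\fg$. Finally, write
$\bc[\fh]^W=\bc[p_1,\dots,p_\ell]$, with $p_i$ homogeneous of degree $m_i+1$
and $1=m_1<m_2\le\dots\le m_\ell$. These are the three facts we quote.

\begin{itemize}
\item[(K)] (Kostant [Ko1, Theorems 5 and 8], [Ko2]; see also [EK, \S2].)
The modules $V_I$ are pairwise non-isomorphic, and $\wedge\fg=M\oplus N$.
Moreover, $M^k:=M\cap\wedge^k\fg$ is an eigenspace of the quadratic Casimir
element in $\wedge^k\fg$. In particular, $V_I$ occurs only once in
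$\wedge^{\dim I}\fg$.

\item[(P)] (Peterson, Cellini-Papi [CP]; in this form [Ko3, Theorems 0.6 and
0.8, and (2.6)].) There is a bijection $\Aff_2'(W)\to\Xi$, $w\mapsto I$, for
which $\ell(w)=\dim I$ and $w^{-1}x_0=(\rho+\lambda_I)/h$. (The roots of $I$
are the $\alpha$ for which the hyperplane $\alpha=1$ separates $C$ from
$w^{-1}C$.)

\item[(B)] (Bott [Bo]; see [Ko3, Theorem 1.6].)
$\sum_{w\in\Aff'(W)}q^{\ell(w)}=\prod_i(1-q^{m_i})^{-1}$.
\end{itemize}

Let $\bc^\Xi$ be the algebra of functions on $\Xi$, and put
$n_k:=\#\{I\in\Xi:\dim I\le k\}$. To $p\in\bc[\fh]^W$ we attach the function
\[
\bar p\in\bc^\Xi,\qquad\bar p(I):=p\bigl((\rho+\lambda_I)/h\bigr).
\]
Let $E_k$ be the span of the monomials $\prod_ip_i^{a_i}$ with
$\sum_ia_im_i\le k$, and let $\bar E_k$ be its image in $\bc^\Xi$. For a
multiplicative filtration $F_0\subset F_1\subset\cdots$, we write
$\gr F:=\bigoplus_kF_k/F_{k-1}$, with $F_k/F_{k-1}$ in degree $2k$.
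Cohomology has complex coefficients, and $B$ is graded by total degree.

We can now state the main result; the isomorphism between its outer terms is
[K1, Theorem 2.2].

\begin{theorem}\label{main}
There are isomorphisms of graded algebras
\[
H^*(\cy_2)\simeq\gr\bar E\simeq B^\fg .
\]
\end{theorem}

We prepare for the proof by letting $R$ act on $\wedge\fg$. For $x\in\fg$,
let $\eps(x)$ be left multiplication by $x$ and $\iota(x)$ contraction with
$x$, so that $\iota(y)\eps(x)+\eps(x)\iota(y)=\ip{x,y}$. Extend $\eps$ and
$\iota$ to algebra maps $\wedge\fg\to\End(\wedge\fg)$. Normal ordering is
the isomorphism of $\fg$-modules
\[
\nu:R\to\End(\wedge\fg),\qquad a\otimes b\mapsto\eps(a)\iota(b).
\]
Moving every $\iota$ to the right of every $\eps$ gives Wick's rule:
\begin{equation}\label{wick}
\nu(r_1)\cdots\nu(r_n)=\nu(r_1\cdots r_n+\text{contracted terms}).
\end{equation}
Here a contraction replaces an $\iota(y)$ from one factor and an $\eps(x)$
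from a later factor by $\pm\ip{x,y}$, and lowers the bidegree by $(1,1)$.

The space $\nu\bigl(\bigoplus_j(R^{j,j})^\fg\bigr)$ is the algebra of all
degree-preserving $\fg$-endomorphisms of $\wedge\fg$. By (K), such an
endomorphism acts on each $V_I$ by a scalar. Recording these scalars defines
an algebra map $\chi$ to $\bc^\Xi$. It is onto, since its source contains
the projection onto each $V_I$. Set
\[
F_k:=\chi\nu\Bigl(\bigoplus_{j\le k}(R^{j,j})^\fg\Bigr)\subset\bc^\Xi .
\]
By (\ref{wick}), this filtration is multiplicative, and $\chi\nu$ induces a
surjective map of graded algebras $\bigoplus_k(R^{k,k})^\fg\to\gr F$.

\begin{lemma}\label{alg}
The map $\chi\nu$ vanishes on $(R^{k,k})^\fg\cap\ip{C_1\oplus C_2}$, and it
induces an isomorphism $B^\fg\simeq\gr F$. Moreover, $\dim F_k=n_k$.
\end{lemma}

\begin{proof}
The operator $\iota(\partial x)$ sends $v_1\wedge\dots\wedge v_k$ to a
combination of terms with coefficients $\pm2\ip{x,[v_a,v_b]}$. So
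$\iota(\partial\fg)$ kills every line $\wedge^{\dim I}I$. Its joint kernel
is a $\fg$-submodule, so it kills $M$. Since
$\ip{C_1\oplus C_2}=N\otimes\wedge\fg+\wedge\fg\otimes N$, we get
$\nu(r)M\subset N$ for every $r$ in this ideal. If also
$r\in(R^{k,k})^\fg$, then $\nu(r)M\subset M\cap N=0$. This is the first
claim.

By complete reducibility, we obtain a surjection
$\bigoplus_k(B^{k,k})^\fg\to\gr F$, whose target has dimension $\#\Xi$. On
the other hand, $B\simeq M\otimes M$ as a bigraded $\fg$-module, and $M$ is
multiplicity free. Schur's lemma therefore gives
\[
\dim B^\fg\le\#\Xi,\qquad\dim(B^{k,k})^\fg\le\#\{I\in\Xi:\dim I=k\}.
\]
Hence all these inequalities are equalities,
$B^\fg=\bigoplus_k(B^{k,k})^\fg$, and the surjection is bijective.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{drop}
If $p\in\bc[\fh]^W$ is homogeneous of degree $d\ge2$, then
$\bar p\in F_{d-1}$. If $d\ge3$, its class in
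$F_{d-1}/F_{d-2}\subset B^\fg$ maps to zero in $A$.
\end{lemma}

\begin{proof}
By Harish-Chandra's theorem, some central $z\in U(\fg)$ of degree $\le d$
acts by $p((\rho+\lambda)/h)$ on the irreducible module of highest weight
$\lambda$, for all $\lambda$. Let $P\in S^d(\fg)^\fg$ be its symbol.

An element $x\in\fg$ acts on $\wedge\fg$ by
$\sum_i\eps([x,e_i])\iota(f_i)=\nu(c_3(x))$. So, by (\ref{wick}), $z$ acts
by $\nu(r_d+\dots+r_0)$, with $r_k\in(R^{k,k})^\fg$ and $r_d=c_3(P)$. Here
$c_3$ has been extended to an algebra map $S(\fg)\to R$. We claim that
\begin{equation}\label{vanish}
c_3(P)=0\quad\text{in }B .
\end{equation}
In the Lie superalgebra $B\otimes\fg$, consider
\[
X:=\sum_i(e_i\otimes1)\otimes f_i,\qquad
Y:=\sum_i(1\otimes e_i)\otimes f_i,\qquad Z:=[X,Y].
\]
For $x\in\fg$ we have $\ip{Z,x}=-c_3(x)$ and $\ip{[X,X],x}=-c_1(x)=0$. The
Jacobi identity then gives $[X,Z]=\frac12[[X,X],Y]=0$. Regard $P$ as an
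invariant symmetric $d$-linear form on $\fg$, extended to $B\otimes\fg$.
Invariance under $\operatorname{ad}X$ yields
\[
(-1)^dc_3(P)=P([X,Y],Z,\dots,Z)=\pm(d-1)\,P(Y,[X,Z],Z,\dots,Z)=0,
\]
which is (\ref{vanish}). By Lemma \ref{alg}, $\chi\nu(r_d)=0$. Thus
$\bar p=\chi\nu(r_{d-1}+\dots+r_0)$ lies in $F_{d-1}$, and its class is the
image of $r_{d-1}$.

By (\ref{wick}) again, $r_{d-1}$ is a combination of products of $d-1$
elements of $C_3$, and of products of $d$ elements of $C_3$ with one
contraction. A contraction involves only two factors. So, for $d\ge3$, every
term retains a factor from $C_3$, and $r_{d-1}\in\ip{C_3}$.
\end{proof}

We turn to the topology.

\begin{lemma}\label{top}
We have $H^*(\cy_2)\simeq\gr\bar E$ as graded algebras, and
$\dim\bar E_k=n_k$.
\end{lemma}

\begin{proof}
Let $\hat T:=T\times\bc^*$ act on $\cy$ by $(s,a)\cdot g(t)=s\,g(at)$, and
use coordinates $(x,\delta)$ on its Lie algebra $\fh\oplus\bc$. Each cell
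$\cb y_w$ is a representation of $\hat T$, with origin $y_w$ and weights of
the form $\alpha+n\delta$ ($\alpha$ a root, $n\in\mathbb Z$). Let $\cz$ be
$\cy$ or $\cy_2$, and let $L\subset\hat T$ be a subtorus. We use two
standard consequences of the paving.
\begin{itemize}
\item[(a)] $H_L^*(\cz)$ is free over $H_L^*(\mathrm{pt})$, and passing to a
smaller torus (possibly trivial) is base change. The restriction
$H_L^*(\cy)\to H_L^*(\cy_2)$ is onto.
\item[(b)] If no $\alpha+n\delta$ vanishes on $\operatorname{Lie}L$, a class
in $H_L^*(\cz)$ is determined by its restrictions to the points $y_w$.
\end{itemize}
Both follow by adding one cell at a time: all cohomology is in even degrees,
and the Thom class of a cell restricts at its origin to the product of its
weights.

Take for $L$ the one-dimensional torus with Lie algebra $\bc\,(x_0,1)$. It
exists because $x_0$ is rational, and (b) applies because $x_0$ is interior
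to $C$. A class in $H_L^{2k}(\cz)$ restricts at $y_w$ to $f(w)\delta^k$ for
some scalar $f(w)$. Let $\Phi_k(\cz)$ be the space of functions $f$ so
obtained. By (b), $H_L^*(\cz)=\bigoplus_k\Phi_k(\cz)\,\delta^k$. Dividing by
the ideal $(\delta)$ and using (a), we get
\begin{equation}\label{gr}
H^*(\cz)\simeq\gr\Phi(\cz),\qquad
\dim\Phi_k(\cz)=\#\{w:y_w\in\cz,\ \ell(w)\le k\}.
\end{equation}

To compute $\Phi_k(\cy)$, consider the $\hat T$-equivariant principal
$G$-bundle $G(\bc((t)))/G_1\to\cy$, where $G_1$ is the kernel of
$G(\bc[[t]])\to G$. Since $(s,a)\cdot t^\mu=t^\mu\,s\,a^\mu$, a homogeneous
$p\in\bc[\fh]^W$ of degree $d\ge2$ has a characteristic class
$\kappa\in H^{2d}_{\hat T}(\cy)$ whose restriction to $y_w$ is
$p(x-\delta\,w(0))$. At $\delta=0$, the class $\kappa-p(x)$ vanishes at
every $y_w$. By (b), applied to $T$, its image in $H_T^*(\cy)$ is zero. By
(a), it therefore equals $\delta\kappa'$ for some
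$\kappa'\in H^{2d-2}_{\hat T}(\cy)$. Restricting $\kappa'$ to $L$ shows that
$\Phi_{d-1}(\cy)$ contains the function $p(x_0-w(0))-p(x_0)$. It contains
the constants, so it also contains
\[
w\mapsto p(x_0-w(0))=p(w^{-1}x_0).
\]
Taking products, we see that evaluation at the points $w^{-1}x_0$ maps $E_k$
into $\Phi_k(\cy)$. This map is injective, because $x_0+Q^\vee$ is Zariski
dense in $\fh$. By (B) and (\ref{gr}), the two spaces have the same
dimension. Hence
\begin{equation}\label{interp}
\Phi_k(\cy)=\{\,w\mapsto p(w^{-1}x_0)\;:\;p\in E_k\,\}.
\end{equation}
By (a), $\Phi_k(\cy_2)$ consists of the restrictions of these functions to
$\Aff_2'(W)$. By (P), this space is $\bar E_k$, and (\ref{gr}) gives both
claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{drop} gives $\bar p_i\in F_{m_i}$ for every $i$, so
$\bar E_k\subset F_k$. Both spaces have dimension $n_k$, by Lemmas \ref{alg}
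and \ref{top}. So $\bar E_k=F_k$ for all $k$, and the same two lemmas give
\[
H^*(\cy_2)\simeq\gr\bar E=\gr F\simeq B^\fg.\qedhere
\]
\end{proof}

Part (i) of Conjecture \ref{cdsw}, which is [K1, Theorem 2.8], now follows
at once.

\begin{theorem}\label{parti}
The element $S$ generates the algebra $A^\fg$.
\end{theorem}

\begin{proof}
Let $b_i\in B^\fg$ be the class of $\bar p_i$ in $F_{m_i}/F_{m_i-1}$. Since
$F=\bar E$, the elements $b_1,\dots,b_\ell$ generate $B^\fg$. Only $b_1$ has
degree $2$, and $(B^{1,1})^\fg=\bc S\neq0$, so $b_1$ is a nonzero multiple
of $S$. The map $B^\fg\to A^\fg$ is onto by complete reducibility, and it
kills $b_2,\dots,b_\ell$ by Lemma \ref{drop}.
\end{proof}

\section{The relation $S^h=0$}

Etingof [E, Conjecture 2.8] proposed to prove (ii) by finding a relation in
$B^\fg$ that contains $S^h$ with nonzero coefficient. We obtain such a
relation among the $b_i$ from one Schubert class.

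We need Billey's formula ([Bi, Theorem 4 and Appendix], [K2, Proposition
11.1.11]). For $u\in\Aff'(W)$ of length $k$, it gives the restrictions of
the Schubert class $\xi^u\in H^{2k}_{\hat T}(\cy)$ as follows. Let
$s_{i_1}\cdots s_{i_r}$ be a reduced word for $w\in\Aff'(W)$, and put
$\beta_j:=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, where
$\alpha_0,\dots,\alpha_\ell$ are the simple affine roots. Then
\[
\xi^u|_{y_w}=\sum\beta_{j_1}\cdots\beta_{j_k},
\]
summed over all $j_1<\dots<j_k$ with $s_{i_{j_1}}\cdots s_{i_{j_k}}=u$. We
set $\delta=1$ and view the $\beta_j$ as affine functions on $\fh$. They are
positive on the interior of $C$ and negative on the interior of $wC$.

\begin{theorem}
In $A$ we have $S^h=0$.
\end{theorem}

\begin{proof}
We first find $u\in\Aff'(W)\setminus\Aff_2'(W)$ of length $h$. The positive
roots $\alpha\ne\theta$ satisfy $\alpha(\theta^\vee)\in\{0,1\}$. Since
$2\rho(\theta^\vee)=2h-2$, exactly $2h-4$ of them take the value $1$, and
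these form $h-2$ pairs $\{\alpha,\theta-\alpha\}$. Choose a dominant point
$x$ very close to $\theta^\vee$ that lies on the hyperplane $\theta=2$ and
on no other affine root hyperplane. In each pair, exactly one root exceeds
$1$ at $x$. Let $u^{-1}C$ be the alcove just beyond $\theta=2$ at $x$. It is
dominant and not contained in $2C$. The hyperplanes separating it from $C$
are $\theta=1$, $\theta=2$ and one for each pair, so $\ell(u)=h$.

By (\ref{interp}), there is $f\in E_h$ such that $f(w^{-1}x_0)$ is the value
of $\xi^u|_{y_w}$ at $(x_0,1)$, for all $w\in\Aff'(W)$. No element of
$\Aff_2'(W)$ lies above $u$ in the Bruhat order, so $\bar f=0$.

Next we bound the degree of $f$ from below. Let $\tau$ be the translation by
$-\theta^\vee$. Then $\tau^n\in\Aff'(W)$ and $\ell(\tau^n)=n\ell(\tau)$ for
$n\ge0$. So $n$ copies of a reduced word for $\tau$, numbered $0,\dots,n-1$,
form a reduced word for $\tau^n$. Each copy contains every simple
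reflection, because $\tau$ has infinite order and proper parabolic subgroups
of $\Aff(W)$ are finite. A root $\beta$ from copy $0$ is positive at $x_0$
and negative at $x_0-\theta^\vee$, so its linear part is a positive integer
on $\theta^\vee$. The corresponding root $\tau^j\beta$ from copy $j$
therefore has value $\beta(x_0+j\theta^\vee)\ge j$ at $x_0$. All terms in
Billey's formula are positive at $x_0$. Keeping only subwords that spell a
fixed reduced word for $u$, with letters from $h$ different copies, we get
\[
f(x_0+n\theta^\vee)\ \ge\sum_{0\le j_1<\dots<j_h<n}j_1\cdots j_h .
\]
The right side grows like $n^{2h}$, so $\deg f\ge2h$.

Among the monomials spanning $E_h$, only $p_1^h$ has degree as large as
$2h$. It therefore occurs in $f$ with nonzero coefficient. Reading the
equation $\bar f=0$ in $F_h/F_{h-1}$, we find that $b_1^h$ lies in the ideal
of $B^\fg$ generated by $b_2,\dots,b_\ell$. These elements vanish in $A$,
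and $b_1$ is a nonzero multiple of $S$.
\end{proof}

\end{document}
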